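\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\car}{char}
\newcommand{\Fb}{\overline{F}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Decomposability of anti-automorphisms]{On the decomposability of central simple algebras with an anti-automorphism}
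\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine, over an arbitrary field, which central simple algebras of degree four with an anti-automorphism are decomposable. This solves a problem of Berhuy, who treated split algebras in characteristic different from two. In degree eight, we give a criterion for total decomposability of anti-automorphisms which are not involutions, when the algebra is a division algebra or the asymmetry has simple eigenvalues. It involves an additional Brauer class. Finally, we show that in every degree $2^n\geq 16$, cohomological invariants modulo two fail to detect decomposability of anti-automorphisms, even for split algebras.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

{\bf Convention. }Unless stated otherwise, $F$ is a field of arbitrary characteristic, with algebraic closure $\Fb$. Algebras and vector spaces are finite-dimensional, bilinear spaces are non-degenerate, and anti-automorphisms are $F$-linear.

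Let $(A,\sigma)$ be a central simple $F$-algebra with an anti-automorphism. It is called \textit{decomposable} if $A=A_1\otimes_F A_2$ for two $\sigma$-stable central simple subalgebras of degree at least two, and \textit{totally decomposable} if $A$ is a tensor product of $\sigma$-stable quaternion subalgebras. A bilinear space is called decomposable if it is a tensor product of two bilinear spaces of dimension at least two.

For involutions on algebras of degree four, the situation is classical. The orthogonal case of the following theorem is due to Knus, Parimala and Sridharan (\cite{KPS1}, and \cite{KPS2} in arbitrary characteristic). For the symplectic case, see \cite[(16.16)]{KMRT}.

\begin{thm*}
On a central simple $F$-algebra of degree four, every symplectic involution is decomposable, and an orthogonal involution is decomposable exactly when its determinant is trivial.
\end{thm*}

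There are similar criteria for unitary involutions in degree four \cite{KQ}, and for total decomposability of orthogonal and symplectic involutions in degree eight (\cite[(42.11)]{KMRT}, \cite{GPT}). See also \cite{BGT} for a uniform approach to several of these results.

Cortella and Tignol \cite{CT} attached two invariants to an arbitrary anti-automorphism: its \textit{asymmetry} $a_\sigma\in A^\times$ and, in even degree, its \textit{determinant} $\det(\sigma)\in F^\times/F^{\times2}$. We recall them in Section \ref{sec-lemmas}. Denote by $\sigma_b$ the anti-automorphism of the endomorphism algebra $\LL(V)$ adjoint to a bilinear form $b$ on $V$. Berhuy \cite{Ber} posed the following problem, for $\car F\neq 2$.

{\bf Problem. }Suppose that $A$ has degree four and that, over $\Fb$, the anti-automorphism $\sigma$ becomes adjoint to a decomposable $F$-bilinear space. Is the decomposability of $(A,\sigma)$ equivalent to the triviality of $\det(\sigma)$?

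His main result is that the answer is positive if $A$ is split.

\begin{thm*}[\cite{Ber}]
Let $\car F\neq2$, and let $(V,b)$ be a bilinear space of dimension four. Then $(\LL(V),\sigma_b)$ is decomposable exactly when $\det(b)$ is trivial and the asymmetry of $b$ is conjugate to that of a decomposable bilinear space.
\end{thm*}

We solve the problem for all algebras and all fields. We also replace the hypothesis over $\Fb$ by explicit conditions. To state them, let $a=a_\sigma$, and let $\chi_a$ be its reduced characteristic polynomial. For $t_1,t_2\in F$, set
\[ P_{t_1,t_2}=X^4-t_1t_2X^3+(t_1^2+t_2^2-2)X^2-t_1t_2X+1. \]
Write $(A,\sigma)_{\Fb}=(\LL(W),\sigma_\varphi)$ and $W_0=\ker(1+a)\subset W$, and consider the following condition.
\begin{itemize}
\item[(R)] If $\car F\neq 2$: the dimension of $W_0$ is even.

\noindent If $\car F=2$: $a$ is diagonalizable on $W$ and, in case $\dim W_0=2$, the form $\varphi$ is alternating on $W_0$.
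\end{itemize}

\begin{thm}\label{main}
Let $F$ be any field, and let $(A,\sigma)$ be a central simple $F$-algebra of degree four with an anti-automorphism, of asymmetry $a$. The following are equivalent:
\begin{enumerate}
\item $(A,\sigma)$ is decomposable;
\item $\det(\sigma)$ is trivial, and $(A,\sigma)_{\Fb}\simeq(\LL(V),\sigma_b)_{\Fb}$ for some decomposable $F$-bilinear space $(V,b)$;
\item $\det(\sigma)$ is trivial, $\chi_a=P_{t_1,t_2}$ for some $t_1,t_2\in F$, and {\rm (R)} holds.
\end{enumerate}
\end{thm}

\begin{coro}\label{maincoro}
Assume in addition that $\car F\neq2$. Then $(A,\sigma)$ is decomposable if and only if $\det(\sigma)$ is trivial, $\Nrd_A(1+a)$ is a square in $F$ (possibly zero), and $1+a$ has even rank. The last condition is automatic if $A$ is not split.
\end{coro}

It is then natural to ask what happens for larger powers of two. In degree eight, we define the \textit{factorizations} of the asymmetry, which are finite in number, and we attach to each of them a class $\mathfrak{c}\in\Br(F)$ (Definitions \ref{deffact} and \ref{defclass}).

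\begin{thm}\label{eight}
Let $F$ be any field, and let $(A,\sigma)$ be a central simple $F$-algebra of degree eight with an anti-automorphism which is not an involution. Assume that $A$ is a division algebra, or that $\chi_{a_\sigma}$ is separable. Then $(A,\sigma)$ is totally decomposable if and only if $a_\sigma$ has a factorization for which $\mathfrak{c}=0$.
\end{thm}

We do not treat the algebras of degree eight which satisfy neither assumption. Our last result shows that the asymmetry and the determinant are no longer sufficient in degree eight. From degree sixteen on, they remain insufficient even together with all cohomological invariants modulo two.

\begin{thm}\label{high}
Let $F=\mathbb{Q}(\sqrt{-1})$ and $n\geq3$. There are bilinear spaces $(V,b)$ and $(V,b')$ of dimension $2^n$ over $F$ such that:
\begin{enumerate}
\item $b$ and $b'$ have trivial determinant and the same asymmetry, whose characteristic polynomial is irreducible;
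\item $b$ is a tensor product of $n$ forms of dimension two, while $(\LL(V),\sigma_{b'})$ is not decomposable;
\item if $n\geq4$, every normalized cohomological invariant of the group of similitudes $\mathbf{GO}(b)$ with coefficients in $\mathbb{Z}/2\mathbb{Z}$ vanishes at $b'$.
\end{enumerate}
\end{thm}

For decomposability of the bilinear forms themselves, rather than of their adjoints, Berhuy \cite{Ber} showed that such invariants already fail in dimension four.

The proof of the split case in \cite{Ber} classifies the forms with a given asymmetry and then exhibits decompositions by matrix computations. Our proof of Theorem \ref{main} is independent of it. We factor the asymmetry inside $A$, use one factor to modify $\sigma$ into a unitary involution on the centralizer of the other, and apply Albert's descent theorem for quaternion algebras.

Section \ref{sec-lemmas} contains preliminaries and the easy implications of Theorem \ref{main}. The descent argument is given in Section \ref{sec-descent}, and the proof is completed in Section \ref{sec-four}, where we also list all decompositions when $\chi_a$ is separable. Theorems \ref{eight} and \ref{high} are proved in Sections \ref{sec-eight} and \ref{sec-high}.

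{\bf Notation. }We write $\Int(v)(x)=vxv^{-1}$, and $C_A(S)$ for the centralizer of $S$ in $A$. The rank of an element of $A$ is its rank as an endomorphism of $W$. The canonical involution $x\mapsto\Trd(x)-x$ of a quaternion algebra is always denoted by $\gamma$. A quaternion algebra over a product of fields is a product of quaternion algebras over the factors.

\section{Some lemmas on asymmetries and determinants}\label{sec-lemmas}

The adjoint and the asymmetry of a bilinear space $(V,b)$ are defined by
\[ b(f(x),y)=b(x,\sigma_b(f)(y)) \quad\mbox{and}\quad b(x,y)=b(y,a_b(x)). \]
If $B$ is a matrix of $b$, then $a_b$ has matrix $B^{-1}B^t$, so $\det(a_b)=1$. The asymmetry of $(A,\sigma)$ is the unique element $a_\sigma\in A^\times$ which becomes $a_\varphi$ over $\Fb$. By \cite{CT}, or by a direct check over $\Fb$, we have
\begin{equation}\label{asym}
\sigma^2=\Int(a_\sigma),\qquad \sigma(a_\sigma)=a_\sigma^{-1},\qquad a_{\Int(v)\circ\sigma}=v\sigma(v)^{-1}a_\sigma,
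\end{equation}
as well as $a_{\sigma_1\otimes\sigma_2}=a_{\sigma_1}\otimes a_{\sigma_2}$. Thus $\sigma$ is an involution exactly when $a_\sigma=\pm1$. Symplectic involutions have asymmetry $-1$, and this characterizes them if $\car F\neq2$.

Suppose that $A$ has even degree. Since $A\simeq A^{\rm op}$, it carries involutions of both types \cite[(3.1), (2.8)]{KMRT}. We may therefore write $\sigma=\Int(v)\circ\theta$ with $\theta$ symplectic, and set
\[ \det(\sigma)=\Nrd_A(v)F^{\times2}. \]
This is well defined: any other symplectic involution is $\Int(s)\circ\theta$ with $s$ of the form $x+\theta(x)$, and elements of this form have square reduced norm \cite[(2.7), (2.9)]{KMRT}. It agrees with the determinant of \cite{CT} by \cite[Proposition 8]{CT}, and with the usual determinant of an orthogonal involution by \cite[(2.7)]{KMRT}.

\begin{lem}\label{lemdet}
Let $A$ have even degree, and let $a=a_\sigma$.
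\begin{enumerate}
\item $\Nrd_A(1-a)$ is zero or represents $\det(\sigma)$.
\item If $A$ is a quaternion algebra, then either $a=1$, or $1-a$ is invertible and $\sigma=\Int(1-a)\circ\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
With the notation above, \eqref{asym} gives $1-a=(v+\theta(v))\theta(v)^{-1}$, whence (1). In a quaternion algebra we have $\theta=\gamma$, and this formula reads $1-a=\Trd(v)\Nrd(v)^{-1}v$, whence (2).
\end{proof}

\begin{lem}\label{lemsum}
Let $A$ have degree four, let $e$ be an idempotent of rank two fixed by $\sigma$, and let $e'=1-e$. Then $H=eAe$ and $H'=e'Ae'$ are isomorphic quaternion algebras. The restrictions $\sigma_H$ and $\sigma_{H'}$ of $\sigma$ have asymmetries $a_\sigma e$ and $a_\sigma e'$. If $\car F\neq2$, then $\det(\sigma)=\det(\sigma_H)\det(\sigma_{H'})$.
\end{lem}

\begin{proof}
Both algebras have degree two and are Brauer equivalent to $A$. The subspaces $eW$ and $e'W$ are orthogonal on both sides for $\varphi$, and $\sigma_H$, $\sigma_{H'}$ become adjoint to the two restrictions of $\varphi$. This gives the asymmetries.

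Write $\sigma_H=\Int(v)\circ\gamma$ and $\sigma_{H'}=\Int(v')\circ\gamma$. Then $\Int(v+v')^{-1}\circ\sigma$ fixes $e$ and induces the canonical involutions of $H$ and $H'$, so its asymmetry is $-1$. If $\car F\neq 2$, it is a symplectic involution. Hence $\det(\sigma)$ is the class of $\Nrd_A(v+v')=\Nrd_H(v)\Nrd_{H'}(v')$.
\end{proof}

\begin{prop}\label{easy}
In Theorem \ref{main}, we have $(1)\Rightarrow(2)\Rightarrow(3)$.
\end{prop}

\begin{proof}
Let $(A,\sigma)=(Q_1,\sigma_1)\otimes_F(Q_2,\sigma_2)$. If $\rho$ is an orthogonal involution on $Q_2$, then $\gamma\otimes\rho$ is symplectic, and $\sigma=\Int(v_1\otimes v_2)\circ(\gamma\otimes\rho)$ for some $v_i\in Q_i^\times$. Since $\Nrd_A(v_1\otimes v_2)$ is a square, $\det(\sigma)$ is trivial.

Next write $\sigma_i=\Int(w_i)\circ\gamma$. Over $\Fb$, the element $w_i$ is conjugate to some $w_i'\in\mathrm{M}_2(F)$, namely a scalar or a companion matrix. Hence $(Q_i,\sigma_i)$ and $(\mathrm{M}_2(F),\Int(w_i')\circ\gamma)$ are isomorphic over $\Fb$. The latter is adjoint to an $F$-bilinear plane, and (2) follows.

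Now assume (2), with $b=b_1\otimes b_2$. Let $a_i$ be the asymmetry of $b_i$, let $t_i\in F$ be its trace, and let $\lambda_i^{\pm1}$ be its eigenvalues. We identify $a$ with $a_1\otimes a_2$ over $\Fb$. Its eigenvalues are $(\lambda_1\lambda_2)^{\pm1}$ and $(\lambda_1\lambda_2^{-1})^{\pm1}$, which gives $\chi_a=P_{t_1,t_2}$. By Lemma \ref{lemdet}(2), $a_i$ is diagonalizable unless $\car F\neq2$ and $a_i$ is a Jordan block with eigenvalue $-1$.

Let $\car F\neq2$. If both $a_i$ are diagonalizable, then $\dim W_0$ is the multiplicity of the eigenvalue $-1$, which is even. If only one of them is, say $a_2$, then $a$ has two Jordan blocks of size two, with eigenvalues $-\lambda_2^{\pm1}$, so $\dim W_0$ is $0$ or $2$. If neither is, then $a$ is unipotent and $W_0=0$.

Let $\car F=2$. Then $a$ is diagonalizable. If $\dim W_0=2$, then $\lambda_1\neq1$. An eigenvector $x$ of $a_1$ satisfies $b_1(x,x)=\lambda_1^{\pm1}b_1(x,x)$, so it is isotropic. Now $W_0$ is spanned by tensor products of eigenvectors, and $b$ is symmetric on $W_0$. Hence $b$ is alternating on $W_0$.
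\end{proof}

\section{A descent argument}\label{sec-descent}

We will repeatedly use the following theorem of Albert \cite[(2.22)]{KMRT}. It is Galois descent for the semilinear automorphism $\tau\circ\gamma$.

\begin{lem}\label{albert}
Let $M_0$ be an \'etale $F$-algebra, $M$ a quadratic \'etale $M_0$-algebra, and $C$ a quaternion $M$-algebra. Let $\tau$ be an involution on $C$ inducing the non-trivial automorphism of $M$ over each factor of $M_0$. Then $H=\{x\in C\mid \tau(x)=\gamma(x)\}$ is a quaternion $M_0$-algebra, $C=H\otimes_{M_0}M$, and $\tau$ induces the canonical involution of $H$.
\end{lem}

The next proposition turns a product decomposition of the asymmetry into a decomposition of the algebra.

\begin{prop}\label{key}
Let $A$ have degree four. Assume that $a_\sigma=a_1a_2$, where $a_1,a_2\in A$ commute and satisfy
\begin{equation}\label{factor}
a_i\sigma(a_i)=1,\qquad a_i+\sigma(a_i)=t_i\in F\qquad(i=1,2).
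\end{equation}
Assume also that $\Trd_A(a_\sigma)=t_1t_2$ and $t_2^2\neq4$. If $\car F=2$ and $t_1=0$, assume that $a_1=1$. Then $(A,\sigma)$ is decomposable.
\end{prop}

\begin{proof}
We have $(a_2-\sigma(a_2))^2=t_2^2-4\neq0$. Hence $K=F[a_2]$ is a quadratic \'etale $F$-algebra, on which $\sigma$ induces the non-trivial automorphism. The two primitive idempotents of $K_{\Fb}$ are exchanged by $\sigma$, so both have rank two. Consequently, $C=C_A(K)$ is a $\sigma$-stable quaternion $K$-algebra containing $a_1$.

Let $s=\Trd_C(a_1)\in K$. Since $\sigma(s)=\Trd_C(\sigma(a_1))=2t_1-s$, we have
\[ \Tr_{K/F}(s)=2t_1\quad\mbox{and}\quad \Tr_{K/F}(sa_2)=\Trd_A(a_1a_2)=t_1t_2. \]
So $s-t_1$ is orthogonal to $1$ and $a_2$ for the trace form of $K$, and therefore $s=t_1$. It follows that $\gamma$ and $\sigma$ agree on $F[a_1]$.

Put $v=1-a_1$ if $t_1\neq2$, put $v=1+a_1$ if $t_1=2\neq0$, and put $v=1$ in the remaining case, where $a_1=1$. As $(1\pm a_1)\sigma(1\pm a_1)=2\pm t_1$, the element $v$ is invertible. Moreover $\sigma(v)=\pm a_1^{-1}v$. By \eqref{asym}, the asymmetry of $\tau=\Int(v^{-1})\circ\sigma$ is $\pm a_2$, so $\tau$ restricts to an involution on $C$. It agrees with $\sigma$ on $F[a_1,a_2]$.

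By Lemma \ref{albert}, $Q_1=\{x\in C\mid\tau(x)=\gamma(x)\}$ is a $\tau$-stable quaternion $F$-algebra. It contains $F[a_1]$, and in particular $v$. Thus $Q_1$ is stable under $\sigma=\Int(v)\circ\tau$. So is $Q_2=C_A(Q_1)$, and $A=Q_1\otimes_FQ_2$.
\end{proof}

\section{Determinant and decomposability in degree four}\label{sec-four}

We now prove the implication $(3)\Rightarrow(1)$ of Theorem \ref{main}. In the next three lemmas, $(A,\sigma)$ satisfies (3). Note that
\[ \Trd_A(a)=t_1t_2,\qquad \chi_a(1)=(t_1-t_2)^2,\qquad \chi_a(-1)=(t_1+t_2)^2. \]

\begin{lem}\label{case1}
If $t_1^2\neq t_2^2$, then $(A,\sigma)$ is decomposable.
\end{lem}

\begin{proof}
We may assume that $t_2^2\neq4$. Since $\chi_a(\pm1)\neq0$, the element $\delta=a-a^{-1}$ is invertible. Set
\begin{equation}\label{formula}
a_1=(t_1a-t_2)\delta^{-1},\qquad a_2=(t_2a-t_1)\delta^{-1}.
\end{equation}
Then $\sigma(a_1)=(t_2-t_1a^{-1})\delta^{-1}$, so $a_1+\sigma(a_1)=t_1$ and $a\sigma(a_1)=a_2$. The relation $a^{-2}\chi_a(a)=0$ reads
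\[ \delta^2=t_1t_2(a+a^{-1})-t_1^2-t_2^2=(t_1a-t_2)(t_2-t_1a^{-1}). \]
Hence $a_1\sigma(a_1)=1$, and $a=a_1a_2$. By symmetry, $a_2$ also satisfies \eqref{factor}.

If $\car F=2$ and $t_1=0$, then $(a_1-1)^2=0$. In that case $F[a]$ is reduced by (R), so $a_1=1$. Thus Proposition \ref{key} applies.
\end{proof}

In the second case the factors have to be found outside $F[a]$, and this is where the determinant is first used.

\begin{lem}\label{case2}
If $t_1^2=t_2^2\neq4$, then $(A,\sigma)$ is decomposable.
\end{lem}

\begin{proof}
Write $t_1=t$ and $t_2=\eps t$ with $\eps=\pm1$. If $t=0$, which forces $\car F\neq2$, we choose $\eps=-1$. We have
\[ \chi_a=(X-\eps)^2\,\big(X^2-\eps(t^2-2)X+1\big). \]
The second factor takes the value $4-t^2\neq0$ at $\eps$, so the two factors are coprime. Let $e,e'\in F[a]$ be the corresponding idempotents, with $eW=\ker(a-\eps)^2$. They have rank two. They are fixed by $\sigma$, because $\sigma(a)=a^{-1}$ and both factors are palindromic. We use the notation of Lemma \ref{lemsum}.

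We first check that $ae=\eps e$. If $\eps=1$, this follows from Lemma \ref{lemdet}(2) applied to $H$. If $\eps=-1\neq1$, then $W_0$ is a non-zero subspace of $eW$ of even dimension, so $W_0=eW$. Consequently, $\sigma_H$ is an involution. It is symplectic if $\eps=-1\neq1$, and also if $\car F=2$, by (R).

\smallskip
\textit{Step 1. There is $w\in H'$ with $w+\sigma(w)=te'$, $w\sigma(w)=e'$ and $w^2=\eps ae'$.}

Suppose that $t\neq0$. The element $c=\eps ae'$ satisfies $c\sigma(c)=e'$ and $c+\sigma(c)=(t^2-2)e'$. Then $w=t^{-1}(e'+c)$ satisfies the first two equations. The third follows from $w=c\sigma(w)$.

Suppose that $t=0$. The second factor of $\chi_a$ is then $(X-1)^2$, so $ae'=e'$ by Lemma \ref{lemdet}(2). Thus $\sigma_{H'}=\Int(w)\circ\gamma$ for a pure quaternion $w$. Since $\det(\sigma)$ and $\det(\sigma_H)$ are trivial, so is $\det(\sigma_{H'})$, and we may scale $w$ so that $\Nrd_{H'}(w)=1$. Then $\sigma(w)=-w$ and $w^2=-e'$, as required.

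\smallskip
\textit{Step 2. There is $z\in H$ with $z+\sigma(z)=te$ and $z\sigma(z)=e$.}

Since $(w-\sigma(w))^2=(t^2-4)e'\neq0$, the element $w$ is not central in $H'$. Its reduced characteristic polynomial is therefore $X^2-tX+1$. If $\sigma_H$ is symplectic, we take for $z$ the image of $w$ under an isomorphism $H'\simeq H$.

Otherwise $\car F\neq2$, $\eps=1$, and $\sigma_H=\Int(y)\circ\gamma$ for a pure quaternion $y$. By Lemmas \ref{lemsum} and \ref{lemdet}(1), the class $\det(\sigma_H)=\det(\sigma_{H'})$ is represented by $\Nrd_{H'}(e'-ae')=4-t^2$. We may thus scale $y$ so that $y^2=(t^2-4)e$, and take $z=(te+y)/2$.

\smallskip
Finally, set $a_1=w+\sigma(z)$ and $a_2=\eps(w+z)$. These elements commute and satisfy \eqref{factor}, and $a_1a_2=\eps w^2+\eps e=a$. We conclude by Proposition \ref{key}.
\end{proof}

\begin{lem}\label{case3}
If $t_1^2=t_2^2=4$, then $(A,\sigma)$ is decomposable.
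\end{lem}

\begin{proof}
Here $\chi_a=(X-\eps)^4$ with $\eps=\pm1$. If $a=\eps$, then $\sigma$ is an involution with trivial determinant, and the first theorem quoted in the introduction applies. By (R), this settles the case of characteristic two.

Assume now that $\car F\neq2$ and $a\neq\eps$. The element $n=(1-\eps a)(1+\eps a)^{-1}$ is nilpotent and non-zero, and $\sigma(n)=-n$. By \eqref{asym}, the asymmetry of
\[ \tau=\Int(1+n)\circ\sigma \]
is $(1+n)(1-n)^{-1}a=\eps$. Hence $\tau$ is an involution. Its determinant is trivial, and $\tau(n)=-n$. The rank of $n$ is even: for $\eps=-1$ this is (R), and for $\eps=1$ it holds because $n$ is skew-symmetric for an orthogonal involution. So $n$ has rank two.

\smallskip
- Case (i): $n^2=0$. Let $f$ be an idempotent with $fA=nA$. Then $\tau(f)f=0$. Comparing ranks gives $fW=\ker\tau(f)$, so that $(1-f)(1-\tau(f))=0$. Set $e=f-\frac12f\tau(f)$. Then $ef=f$, $fe=e$ and $e+\tau(e)=1$. In particular, $e$ is an idempotent with $eA=nA$.

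Since $eW=nW=\ker n$, the element $n$ maps $(1-e)W$ isomorphically onto $eW$. As $e\in nA$, there is a unique $m\in(1-e)Ae$ with $nm=e$, and it satisfies $mn=1-e$. Applying $\tau$ to the last equation and using uniqueness, we get $\tau(m)=-m$. Thus $e,n,m,1-e$ are matrix units of a $\tau$-stable subalgebra isomorphic to $\mathrm{M}_2(F)$. This subalgebra contains $1+n$, so it is $\sigma$-stable, and so is its centralizer.

\smallskip
- Case (ii): $n^2\neq0$. Then $n^3=0$ and $n^2$ has rank one, so $A$ is split. Write $(A,\tau)=(\LL(V),\sigma_q)$, where $q$ is $\eps$-symmetric. The pairing $(x,y)\mapsto q(x,n^2y)$ is $\eps$-symmetric of rank one, which forces $\eps=1$.

After scaling $q$, choose $x$ with $q(x,n^2x)=1$. Replacing $x$ by $x-\frac12q(x,x)n^2x$, we may also assume that $q(x,x)=0$. The Gram matrix of $(x,nx,n^2x)$ is then antidiagonal with entries $1,-1,1$, and has determinant $1$. The orthogonal line $Fy$ is stable under $n$, so $ny=0$. As $\det(q)$ is trivial, we may assume that $q(y,y)=1$.

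The matrices of $q$ and $n$ in the basis $(x,nx,n^2x,y)$ are now completely determined, and they determine $\sigma$. Hence, up to isomorphism, at most one pair $(A,\sigma)$ satisfying (3) falls under Case (ii). It remains to exhibit a decomposable one. Let $n_0\in\mathrm{M}_2(F)$ be nilpotent and non-zero. The asymmetry of $\rho=\Int(1+n_0)\circ\gamma$ is $-(1+2n_0)$. So the asymmetry $a'$ of $\rho\otimes\rho$ is unipotent, with $(a'-1)^2=8\,n_0\otimes n_0\neq0$. By Proposition \ref{easy}, $\rho\otimes\rho$ satisfies (3), and it falls under Case (ii).
\end{proof}

Theorem \ref{main} follows from Proposition \ref{easy} and Lemmas \ref{case1}, \ref{case2} and \ref{case3}.

\begin{rem}
When $t_1^2=t_2^2$, the centralizer of a tensor product of two asymmetries may be larger than the tensor product of their centralizers. The two are identified in \cite[Section 3]{Ber}, so these cases need a separate argument even for split algebras. Lemmas \ref{case2} and \ref{case3} provide one.
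\end{rem}

\begin{proof}[Proof of Corollary \ref{maincoro}]
Necessity follows from Theorem \ref{main}, since $\Nrd_A(1+a)=\chi_a(-1)$. Conversely, assume the three conditions. By Lemma \ref{lemdet}(1), we may write $\chi_a(1)=d^2$ and $\chi_a(-1)=d'^2$ with $d,d'\in F$. Since $\sigma(a)=a^{-1}$ and $\Nrd_A(a)=1$, the polynomial $\chi_a$ has the form $X^4-sX^3+rX^2-sX+1$. It is thus determined by its values at $\pm1$. Hence $\chi_a=P_{t_1,t_2}$ with $t_1=(d'+d)/2$ and $t_2=(d'-d)/2$, and Theorem \ref{main} applies. Finally, the rank of any element of $A$ is a multiple of the index of $A$.
\end{proof}

The same method describes all the decompositions in the generic case.

\begin{prop}\label{two}
Let $\car F\neq2$, and let $(A,\sigma)$ be decomposable of degree four. Assume that $\chi_a=P_{t_1,t_2}$ is separable, and set $\alpha_k=t_k^2-4$. Up to the order of the factors, $(A,\sigma)$ has exactly two decompositions $Q_1\otimes_FQ_2$ and $Q'_1\otimes_FQ'_2$. They may be numbered so that $[Q_k']=[Q_k]+(\alpha_1,\alpha_2)$ in $\Br(F)$.
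\end{prop}

\begin{proof}
Separability implies that $t_1^2\neq t_2^2$ and $\alpha_1\alpha_2\neq0$. Consider a decomposition $Q_1\otimes_F Q_2$, with asymmetries $a_1,a_2$ of reduced traces $s_1,s_2$. Then $(s_1\pm s_2)^2=(t_1\pm t_2)^2$, so $(s_1,s_2)=\pm(t_1,t_2)$ up to order. Since $s_1a-s_2=a_1(a-a^{-1})$, the traces determine $a_1$ and $a_2$. By Lemma \ref{lemdet}(2), $Q_1$ is the subalgebra built from $a_1,a_2$ in the proof of Proposition \ref{key}. So there are at most two decompositions.

Complete $i_k=a_k-a_k^{-1}$, whose square is $\alpha_k$, to a standard pair of generators $i_k,j_k$ of $Q_k$. We have $\sigma(i_k)=-i_k$ and $\sigma(j_k)\in F[i_k]j_k$. The pairs $(i_1,j_1i_2)$ and $(i_2,j_2i_1)$ then generate the factors of a second decomposition, with the announced Brauer classes.
\end{proof}

In particular, if $\sigma=\sigma_b$, then $b$ is decomposable if and only if $[Q_1]$ is $0$ or $(\alpha_1,\alpha_2)$. This accounts for the class which has to be factored out in \cite[Section 6]{Ber}.

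\section{Decomposability in degree eight}\label{sec-eight}

In this section, $(A,\sigma)$ satisfies the assumptions of Theorem \ref{eight}, and $a=a_\sigma$.

\begin{defn}\label{deffact}
A \textit{factorization} of $a$ is a sequence $a_1,\ldots,a_r$ of elements of $F[a]$ with product $a$, such that
\[ a_i\sigma(a_i)=1,\qquad a_i+\sigma(a_i)\in F\setminus\{\pm2\},\qquad F[a]=K_1\otimes_F\cdots\otimes_FK_r, \]
where $K_i=F[a_i]$.
\end{defn}

Each $K_i$ is a quadratic \'etale algebra on which $\sigma$ acts non-trivially. We have $1\leq r\leq3$, and $r=3$ if $\chi_a$ is separable. There are only finitely many factorizations, because $a_i^2=a\,g(a)^{-1}$ for some automorphism $g$ of the \'etale algebra $F[a]$.

If $r=1$, then $\sigma$ restricts to a unitary involution on the $K_1$-algebra $C_A(K_1)$, which has degree four.

If $r\geq2$, set $M=K_1K_2$, and let $M_0$ be the quadratic \'etale $F$-algebra of $\sigma$-fixed elements of $M$. The algebra $C=C_A(M)$ is a quaternion $M$-algebra. Indeed, either $M$ is a field, or $F[a]$ is a maximal \'etale subalgebra of $A$ which is free of rank two over $M$. Put $v=1$ if $r=2$, and $v=1-a_3$ if $r=3$. The asymmetry of $\tau=\Int(v^{-1})\circ\sigma$ is $\pm a_1a_2$, so $\tau$ restricts to an involution on $C$. Let $H$ be the quaternion $M_0$-algebra given by Lemma \ref{albert}.

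\begin{defn}\label{defclass}
The class $\mathfrak{c}\in\Br(F)$ of the factorization is the class of the discriminant algebra \cite[\S10]{KMRT} of $(C_A(K_1),\sigma)$ if $r=1$, and $\Cor_{M_0/F}[H]$ if $r\geq2$.
\end{defn}

For $r=1$, we will use the theorem of Karpenko and Qu\'eguiner \cite{KQ}; see also \cite{BGT}, where it is proved in arbitrary characteristic. It says that a central simple $K$-algebra of degree four with a unitary $K/F$-involution has split discriminant algebra if and only if it is of the form $K\otimes_FQ\otimes_FQ'$, for two stable quaternion $F$-subalgebras $Q$ and $Q'$.

\begin{proof}[Proof of Theorem \ref{eight}]
Assume that $A=Q_1\otimes_FQ_2\otimes_FQ_3$ with $\sigma$-stable factors. Number them so that the non-scalar asymmetries are $a_1,\ldots,a_r$. Changing the sign of $a_1$ if necessary, we have $a=a_1\cdots a_r$.

This is a factorization. If $\chi_a$ is separable, then $r=3$, each $a_i$ has distinct eigenvalues, and $F[a]=K_1\otimes K_2\otimes K_3$ by dimension count. If $A$ is a division algebra, then $a_i\pm1$ is not nilpotent, so $a_i+a_i^{-1}\neq\pm2$, and $K_1\otimes\cdots\otimes K_r$ is a Galois field extension of $F$. A non-trivial automorphism fixing $a$ would force a non-empty product of distinct $a_i$ to be $\pm1$, which is impossible. So this field is $F[a]$.

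If $r=1$, then $C_A(K_1)=K_1\otimes Q_2\otimes Q_3$, and $\mathfrak{c}=0$. If $r\geq2$, apply Lemma \ref{albert} to the restriction of $\tau$ to $K_1\otimes Q_3$. We get a quaternion $F$-algebra $H_0\subset H$. Thus $H=H_0\otimes_FM_0$, and $\mathfrak{c}=2[H_0]=0$.

Conversely, consider a factorization with $\mathfrak{c}=0$. If $r=1$, then $C_A(K_1)$ contains two commuting $\sigma$-stable quaternion $F$-algebras. Their common centralizer in $A$ is a third one, and we are done.

Let $r\geq2$. We claim that $H$ contains a quaternion $F$-algebra $H_0$ with $v\in H_0$. If $r=2$, the vanishing of $\mathfrak{c}$ means that $H$ has a unitary $M_0/F$-involution \cite[(3.1)]{KMRT}, and the claim follows from Lemma \ref{albert}.

If $r=3$, both $\tau$ and $\gamma$ send $a_3$ to $a_3^{-1}$, so $H$ contains $E=M_0\otimes_FK_3$. Let $h$ and $k$ be the automorphisms of order two of $E$ with fixed algebras $M_0$ and $K_3$ respectively. Write $H=E\oplus Ez$, where $z$ induces $h$ by conjugation and $z^2=\beta\in M_0^\times$. By the projection formula, $\mathfrak{c}$ is the class of the cyclic algebra $(K_3/F,N_{M_0/F}(\beta))$. Hence $N_{M_0/F}(\beta)=N_{K_3/F}(w)$ for some $w\in K_3^\times$.

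We now use the standard norm argument for biquadratic algebras, as in \cite[Section 4]{Ber}. Hilbert 90 for the automorphism $hk$ gives $x\in E^\times$ with $\beta w^{-1}=x\cdot hk(x)^{-1}$. The element
\[ \lambda=\beta\cdot k(x)\cdot hk(x)=w\cdot x\cdot k(x) \]
is fixed by $h$ and by $k$, so $\lambda\in F^\times$. As $z'=k(x)z$ has square $\lambda$, the algebra $H_0=K_3\oplus K_3z'$ proves the claim.

The map $\tau$ induces the canonical involution of $H_0$, and $v\in H_0$. So $H_0$ is $\sigma$-stable, with asymmetry $-1$ if $r=2$, and $a_3$ if $r=3$. Its centralizer $B$ is a $\sigma$-stable algebra of degree four containing $M$, with asymmetry $\pm a_1a_2$. Moreover,
\[ \Trd_B(a_1a_2)=\Tr_{M/F}(a_1a_2)=\Tr_{K_1/F}(a_1)\Tr_{K_2/F}(a_2). \]
By Proposition \ref{key}, applied to $\pm a_1$ and $a_2$, the restriction of $\sigma$ to $B$ is decomposable. Hence $(A,\sigma)$ is totally decomposable.
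\end{proof}

\section{Cohomological invariants in higher degrees}\label{sec-high}

We finally prove Theorem \ref{high}. Let $F=\mathbb{Q}(\sqrt{-1})$ and $n\geq3$. Choose distinct prime numbers $p_1,\ldots,p_n$, and set $K_i=F(\sqrt{p_i})$ and $L=K_1\cdots K_n$. Let $g_i\in G=\mathrm{Gal}(L/F)$ change the sign of $\sqrt{p_i}$ and fix the other $\sqrt{p_j}$. Set $\iota=g_1\cdots g_n$, and let $L_0$ be its fixed field.

Choose a unit $a_i>1$ of norm $1$ in $\mathbb{Q}(\sqrt{p_i})$. The $a_i$ are multiplicatively independent, as one sees by applying the $g_i$ to a relation. In particular, $a=a_1\cdots a_n$ generates $L$ over $F$. Set $v=\prod_i(1+a_i)$, so that $v\,\iota(v)^{-1}=a$. For $u\in L_0^\times$, define bilinear forms on $V=L$ by
\[ q_u(x,y)=\Tr_{L/F}(u\,\iota(x)y),\qquad b_u(x,y)=q_u(x,v^{-1}y). \]

We view $L$ and $G$ inside $A=\LL(V)$. The form $q_u$ is symmetric, and its adjoint involution $\tau$ satisfies
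\[ \tau(l)=\iota(l)\ \mbox{ for }l\in L,\qquad \tau(g)=u^{-1}g(u)\,g\ \mbox{ for }g\in G. \]
The adjoint of $b_u$ is $\Int(v)\circ\tau$, and its asymmetry is $a$. The form $b=b_1$ is a tensor product of $n$ forms of dimension two, on the spaces $K_i$. Since $N_{L/F}(u)$ is a square, $\det(b_u)=\det(b)$ is trivial. We will take $b'=b_u$ for a suitable $u$.

\begin{lem}\label{rect}
Let $\beta=(p_1,u)\in\Br(L_0)$. If $\sigma_{b_u}$ is decomposable, there is a partition of $\{1,\ldots,n\}$ into non-empty sets $I$ and $J$ such that
\[ \beta+g_i\beta+g_j\beta+g_ig_j\beta=0\quad\mbox{for all }i\in I,\ j\in J. \]
\end{lem}

\begin{proof}
Let $A=A_1\otimes_FA_2$ be a decomposition, with asymmetries $s_1$ and $s_2$. These commute with $a=s_1s_2$, so they lie in $L$. Setting $L_k=F(s_k)\subset A_k$, we get $L=L_1\otimes_FL_2$. In particular, $[L_k:F]=\deg A_k$ and $L\cap A_k=L_k$.

If $g\in G$ fixes $L_2$ and $h\in G$ fixes $L_1$, then $a\cdot gh(a)=g(a)\cdot h(a)$. If $g$ and $h$ were both non-trivial on $K_i$, the exponent of $a_i$ would be $2$ on the left and $-2$ on the right. Hence each $K_i$ lies in $L_1$ or in $L_2$. This defines the partition: $L_1$ is generated by the $K_i$ with $i\in I$, and $L_2$ by the $K_j$ with $j\in J$. It follows that $v\in L_1^\times L_2^\times$, so $A_1$ is $\tau$-stable.

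Let $i\in I$ and $j\in J$. By the Skolem--Noether theorem, some $z\in A_1^\times$ induces $g_i$ on $L_1$ by conjugation, and hence on $L$. Thus $z=g_i\circ l$ for some $l\in L^\times$, and
\[ \tau(z)z=u^{-1}g_i(u)\,N_{L/L_0}(l). \]
This element lies in $A_1\cap L=L_1$, so it is fixed by $g_j$. As $L=L_0(\sqrt{p_1})$, the class $\beta+g_i\beta=(p_1,\tau(z)z)$ is fixed by $g_j$ too.
\end{proof}

Write $H^d(E)=H^d(E,\mathbb{Z}/2\mathbb{Z})$. A normalized cohomological invariant of $\mathbf{GO}(b)$ of degree $d$ is a natural transformation $H^1(-,\mathbf{GO}(b))\to H^d(-)$, on field extensions of $F$, which vanishes at $b$. Since isometries of $b$ commute with $a$, the group $\mathbf{O}(b)$ is the kernel of the norm map $R_{L/F}(\mathbb{G}_m)\to R_{L_0/F}(\mathbb{G}_m)$. The fibre of this map over $u$ is the torsor of isometries from $b_u$ to $b$. In particular, $b_u$ has a class in $H^1(F,\mathbf{GO}(b))$. The residue argument below follows the one given in \cite[Section 6]{Ber} for $n=2$.

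\begin{lem}\label{vanish}
Assume that $L_0=F(u)$ and that $(p_1)\cup(N_{L_0/F}(u))=0$ in $H^2(F)$. Then every normalized cohomological invariant $\eta$ of $\mathbf{GO}(b)$ vanishes at $b_u$.
\end{lem}

\begin{proof}
Let $d$ be the degree of $\eta$. As $F$ is a totally imaginary number field, $H^d(F)=0$ for $d\geq3$. So assume that $d\leq2$, and set $\xi=\eta(b_{T+u})\in H^d(F(T))$.

The polynomial $\pi=N_{L_0/F}(T+u)$ is monic, irreducible and of even degree, with residue field $L_0$. The torsor attached to $T+u$ extends to the complement of $\pi=0$ in the affine line. Moreover, $b_{T+u}$ is similar to $b_{1+u/T}$, whose torsor extends to $T=\infty$ and has trivial fibre there. Invariants are compatible with specialization \cite[Part I, \S11]{GMS}. Hence $\xi$ is unramified outside $\pi$, its value at $0$ is $\eta(b_u)$, and its value at $\infty$ is zero.

After extending scalars from $F$ to $K_1$, the quadratic algebra $L/L_0$ splits, so $T+u$ becomes a norm. Thus $\xi$ vanishes over $K_1(T)$, and its residue at $\pi$ vanishes over $K_1L_0=L$. This residue is therefore zero, or else $d=2$ and it equals $(p_1)\in H^1(L_0)$.

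Accordingly, $\xi$ or $\xi+(p_1)\cup(\pi)$ is everywhere unramified, hence constant \cite[Part I, Theorem 10.1]{GMS}. Since $\pi$ is a square in $F((1/T))$, evaluation at $\infty$ shows that the constant is zero. Evaluating at $0$, we find that $\eta(b_u)$ is $0$ or $(p_1)\cup(N_{L_0/F}(u))$. The latter is zero by assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
By Chebotarev's theorem, infinitely many primes $\mathfrak{p}$ of $F$ are unramified in $L$ with Frobenius element $\iota$. The primes of $L_0$ above such a $\mathfrak{p}$ are inert in $L$, and $G/\langle\iota\rangle$ permutes them simply transitively. Fix one of them, $\mathfrak{P}$. If $n=3$, let $S=\{\mathfrak{P},\mathfrak{P}'\}$, where $\mathfrak{P}'$ lies above another such prime of $F$. If $n\geq4$, let $S=\{\mathfrak{P},g_1g_2\mathfrak{P}\}$.

By class field theory, there is a quaternion $L_0$-algebra ramified exactly at $S$, and it is split by $L$. Its class is thus $\beta=(p_1,u)$ for some $u\in L_0^\times$. The condition that $ux^2$ generate $L_0$ over $F$ defines a non-empty Zariski open set of elements $x\in L_0$. So we may assume that $L_0=F(u)$. Set $b'=b_u$. Assertion (1) has already been checked.

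Let $i\neq j$. The four primes $\mathfrak{P}$, $g_i\mathfrak{P}$, $g_j\mathfrak{P}$, $g_ig_j\mathfrak{P}$ are distinct. The class $\beta+g_i\beta+g_j\beta+g_ig_j\beta$ is ramified at $\mathfrak{P}$ unless two of them lie in $S$. For $n=3$, this never happens. For $n\geq4$, it happens only if $g_1g_2\in\langle g_i,g_j,\iota\rangle$, that is, if $\{i,j\}=\{1,2\}$, or if $n=4$ and $\{i,j\}=\{3,4\}$. But a partition as in Lemma \ref{rect} would then provide at least $n-1\geq3$ pairs for which this class vanishes. Hence $\sigma_{b'}$ is not decomposable, which proves (2).

Finally, let $n\geq4$. The two primes of $S$ lie above the same prime of $F$, so all the local invariants of $\Cor_{L_0/F}(\beta)=(p_1,N_{L_0/F}(u))$ vanish. This class is therefore zero, and (3) follows from Lemma \ref{vanish}.
\end{proof}

For $n=3$, the sequence $a_1,a_2,a_3$ is a factorization of the asymmetry of $b'$. So the condition $\mathfrak{c}=0$ cannot be dropped from Theorem \ref{eight}.

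\begin{thebibliography}{KMRT}

\bibitem[BGT]{BGT} K.~J.~Becher, N.~Grenier-Boley, J.-P.~Tignol, \textit{The discriminant Pfister form of an algebra with involution of capacity four}, arXiv:2008.08953.

\bibitem[Ber]{Ber} G.~Berhuy, \textit{On the decomposability of bilinear spaces of dimension four}, arXiv preprint, October 2025.

\bibitem[CT]{CT} A.~Cortella, J.-P.~Tignol, \textit{The asymmetry of an anti-automorphism}, J. Pure Appl. Algebra \textbf{167} (2002), 175--193.

\bibitem[GMS]{GMS} S.~Garibaldi, A.~Merkurjev, J-P.~Serre, \textit{Cohomological invariants in Galois cohomology}, University Lecture Series \textbf{28}, Amer. Math. Soc., 2003.

\bibitem[GPT]{GPT} S.~Garibaldi, R.~Parimala, J.-P.~Tignol, \textit{Discriminant of symplectic involutions}, Pure Appl. Math. Q. \textbf{5} (2009), 349--374.

\bibitem[KQ]{KQ} N.~Karpenko, A.~Qu\'eguiner, \textit{A criterion of decomposability for degree $4$ algebras with unitary involution}, J. Pure Appl. Algebra \textbf{147} (2000), 303--309.

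\bibitem[KMRT]{KMRT} M.-A.~Knus, A.~Merkurjev, M.~Rost, J.-P.~Tignol, \textit{The book of involutions}, Colloquium Publications \textbf{44}, Amer. Math. Soc., 1998.

\bibitem[KPS1]{KPS1} M.-A.~Knus, R.~Parimala, R.~Sridharan, \textit{On the discriminant of an involution}, Bull. Soc. Math. Belg. S\'er. A \textbf{43} (1991), 89--98.

\bibitem[KPS2]{KPS2} M.-A.~Knus, R.~Parimala, R.~Sridharan, \textit{Involutions on rank $16$ central simple algebras}, J. Indian Math. Soc. \textbf{57} (1991), 143--151.

\end{thebibliography}

\end{document}
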